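# A determining form for 2D Rayleigh–Bénard convection from a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Jolly and Titi proved that the long-time dynamics of two-dimensional Rayleigh–Bénard convection is encoded in the steady states of an ordinary differential equation on a space of coarse velocity trajectories. We give a short proof of their theorem. One application of the contraction principle gives the existence of the determining map, its bounds and its Lipschitz continuity. The argument treats no-slip and stress-free boundaries together, and it covers general (Type II) interpolants.

## 1. Introduction

### Previous results

Determining forms were introduced by Foias, Jolly, Kravchenko and Titi for the periodic Navier–Stokes equations [FJKT1, FJKT2]. The construction in [FJKT2] uses the nudging scheme of Azouani, Olson and Titi [AOT]. To a coarse trajectory $v$ one assigns the solution $W(v)$ of the nudged equation that is bounded for all $t\in\mathbb R$. Almost all the work lies in showing that this *determining map* exists and is Lipschitz.

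Biswas, Foias, Mondaini and Titi [BFMT] simplified the construction of $W$ for the periodic Navier–Stokes equations. Their proof still uses Galerkin approximation and logarithmic inequalities, and it controls the $H^2$ norm in time average. Later work on determining maps includes [BB, BH]. An evolution-equation approach to the initial value problem for nudging is given in [DHPZ].

For Rayleigh–Bénard convection, Farhat, Jolly and Titi [FJT] showed that nudging the velocity alone is enough for data assimilation. Cao, Jolly and Titi [CJT, Theorem 3.5] then constructed a determining form from velocity data alone. To my knowledge, theirs is the only existing proof of this theorem. It proceeds through:

- Galerkin approximation and continuation of local solutions;
- a chain of a priori estimates, using the uniform Gronwall lemma;
- Aubin–Lions compactness;
- a second chain of estimates for differences, using logarithmic inequalities in the no-slip case.

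Each chain is carried out twice, once for each boundary condition.

### What is new

The contribution of this paper is a shorter proof. The temperature equation is linear once the velocity $w$ is given, so we solve it first. We then write the nudged momentum equation as
$$w'+(A+\mu)w=\mu v+P\mathcal N(w),$$
where $A$ is the Stokes operator and $\mu$ is the nudging parameter. For large $\mu$ and fine resolution, inverting the left side gives a contraction in the norm
$$\sup_t\big(\|w\|_{H^1}+\mu^{-1/2}\|w\|_{H^2}\big).$$

Two linear lemmas and three elementary estimates prove the contraction property. One energy inequality then gives uniqueness. No result of [CJT] is used, and no existence theory for the nudged system is assumed.

The proof also gives more:

- The map $W$ is Lipschitz into $C_b(\mathbb R;H^2)$. This is the estimate needed to apply a Type II interpolant pointwise in time.
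- The Lipschitz constant of the determining form is independent of $\mu$ and of the resolution $h$.
- On a ball of radius $\rho$, with buoyancy coefficient $g$, it suffices that $\mu\gtrsim1+\rho^4+g^2$ and $\mu h^2\lesssim1$, for both boundary conditions.

Section 6 compares our statements with those of [CJT], including two places where the wording there needs care.

**Borrowed ideas.** Finding bounded solutions as fixed points of an integral over the past is the Lyapunov–Perron method; see [H]. Splitting the nudging term into damping plus interpolation error is from [AOT]. The maximum principle for the temperature is used as in [FMT, CJT]. The spectral filtering of the interpolant is from [COT], and the reduction of the determining form to a scalar equation is from [FJLT]. Estimate (3.2) is an elementary substitute for the description of fractional powers of the Stokes operator in [FM].

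## 2. Setting and statement

### Spaces

Let $\Omega=(\mathbb R/L\mathbb Z)\times(0,l)$, with boundary $\Gamma$. We choose units of length and time so that the viscosity $\nu$ and the first Dirichlet eigenvalue $\lambda_1=\pi^2/l^2$ both equal $1$. The remaining parameters are $L$, the thermal diffusivity $\kappa>0$ and the buoyancy coefficient $g>0$.

Write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let $P$ be the orthogonal projection onto
$$H=\{u\in L^2:\ \operatorname{div}u=0,\ u_2|_\Gamma=0\}.$$
Let $A_0=-P\Delta$, with one of the following boundary conditions.

- **No-slip:** $V=H\cap H^1_0$, $D(A_0)=V\cap H^2$, and $\sigma=0$.
- **Stress-free:** $V=H\cap H^1$, $D(A_0)=\{u\in V\cap H^2:\partial_2u_1|_\Gamma=0\}$, and $\sigma=1/(2Ll)$.

Put $A=A_0+\sigma$ and $\|u\|=|A^{1/2}u|=(|\nabla u|^2+\sigma|u|^2)^{1/2}$. In the stress-free case, [CJT] reflects all functions to a torus of height $2l$. That formulation is equivalent, and it multiplies this norm by $\sqrt2$.

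We use the following textbook facts [CF, LM, T].

**(F1)** The operator $A$ is positive and self-adjoint with compact inverse, and $D(A^{1/2})=V$. We have $\|u\|\simeq\|u\|_{H^1}$ on $V$ and $|Au|\simeq\|u\|_{H^2}$ on $D(A)$. The projection $P$ is bounded on $H^1$. By the spectral theorem, $|A^\alpha e^{-\tau A}\xi|\le\tau^{-\alpha}|\xi|$ for $0\le\alpha\le1$.

**(F2)** Put $[f]=|f|^{1/2}\|f\|_{H^1}^{1/2}$. The Ladyzhenskaya, trace and Agmon inequalities read
$$\|f\|_{L^4}+\|f\|_{L^2(\Gamma)}\le C[f],\qquad \|f\|_{L^\infty}\le C|f|^{1/2}\|f\|_{H^2}^{1/2}.$$

**(F3)** For $w\in V$ and $f_1,f_2\in H^1$, we have $(w\cdot\nabla f_1,f_2)=-(w\cdot\nabla f_2,f_1)$. In the stress-free case, also $(\phi\cdot\nabla\phi,A\phi)=0$ for $\phi\in D(A)$.

**(F4)** Consider the heat equation with a bounded drift, a source in $L^2_{\rm loc}(L^2)$, and zero initial and boundary data. It has a solution in $L^2_{\rm loc}(H^2\cap H^1_0)\cap H^1_{\rm loc}(L^2)$. Functions in this class are continuous into $H_0^1$ and satisfy $\frac d{dt}|\nabla\eta|^2=-2(\eta',\Delta\eta)$. The corresponding identity holds for $A$.

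We also use Gronwall's inequality in the following form. Let $y\ge0$ be locally absolutely continuous, and let $k>0$ and $b\ge0$ be constants. If $y$ is bounded on $\mathbb R$, or if $y$ is defined on $[t_0,\infty)$ with $y(t_0)=0$, then
$$y'+ky\le b\quad\Longrightarrow\quad y\le b/k.\tag{2.1}$$

### The equations

The Rayleigh–Bénard system is
$$u'+A_0u+P(u\cdot\nabla u)=gP(\theta e_2),\qquad \theta'-\kappa\Delta\theta+u\cdot\nabla\theta=u_2/l.\tag{2.2}$$
A *bounded solution* is a solution in
$$C_b(\mathbb R;V\times H^1_0)\cap L^2_{\rm loc}(\mathbb R;D(A)\times H^2)$$
whose time derivative lies in $L^2_{\rm loc}(\mathbb R;H\times L^2)$. We use the same term for the nudged system below and for the temperature equation alone.

In the no-slip case, the bounded solutions of (2.2) are exactly the trajectories on the global attractor $\mathscr A$. In the stress-free case, $a=\int_\Omega u_1$ is conserved, and the bounded solutions with a given $a$ are the trajectories on an attractor $\mathscr A_a$. There we put $\mathscr A=\mathscr A_0$. In both cases there are constants $J_1,J_2$ with $\|u\|\le J_1$ and $\|u\|_{H^2}\le J_2$ on $\mathscr A$. These facts [FMT, T, CJTW] are also the starting point of [CJT]. They play no role in our construction of $W$.

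### Interpolants

Let $0<h<L$. Let $I_h:H^2\to L^2$ be a linear operator of finite rank such that
$$|\phi-I_h\phi|\le c_1h\|\phi\|_{H^1}+c_2h^2\|\phi\|_{H^2}.$$
All Type I and Type II interpolants of [CJT] have this property. As in [CJT], put $I=P_rI_h$. Here $P_r$ is the orthogonal projection onto the first $r$ eigenfunctions of $A_0$, and the $r$-th eigenvalue lies between $c_3^{-1}h^{-2}$ and $c_3h^{-2}$.

*Throughout, $C$ denotes constants that depend only on $L,\kappa,c_1,c_2,c_3$.*

For $\phi\in D(A)$, write $\phi-I\phi=(1-P_r)\phi+P_r(\phi-I_h\phi)$. The spectral theorem gives $|(1-P_r)\phi|\le Ch\|\phi\|$, $\|(1-P_r)\phi\|\le\|\phi\|$ and $h\|P_rf\|\le C|f|$. Hence
$$h^{-1}|\phi-I\phi|+\|\phi-I\phi\|\le C(\|\phi\|+h|A\phi|).\tag{2.3}$$

Fix $R>0$ such that
$$\|u\|\le R\quad\text{and}\quad\|Iu\|\le R\qquad\text{for all }(u,\theta)\in\mathscr A.\tag{2.4}$$
By (2.3), $\|\phi-I\phi\|\le\tilde c_1\|\phi\|+\tilde c_2h\|\phi\|_{H^2}$ for some constants $\tilde c_1,\tilde c_2$. So the value $R=(\tilde c_1+1)J_1+\tilde c_2LJ_2$ used in [CJT] satisfies (2.4) for every $h<L$.

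### Results

Let $X=C_b(\mathbb R;I H^2)$, with norm $\|v\|_X=\sup_t\|v(t)\|$ and open balls $B_X$. For $v\in X$, the nudged system is
$$w'+A_0w+P(w\cdot\nabla w)=gP(\eta e_2)-\mu(Iw-v),\tag{2.5}$$
$$\eta'-\kappa\Delta\eta+w\cdot\nabla\eta=w_2/l.\tag{2.6}$$
We look for $w$ in the Banach space
$$E=C_b(\mathbb R;D(A)),\qquad\|w\|_E=\sup_t\|w(t)\|_\mu,\qquad\|\phi\|_\mu=\|\phi\|+\mu^{-1/2}|A\phi|.$$

Given $\rho>0$, the hypothesis "$\mu$ is sufficiently large and $h$ is sufficiently small" takes the form
$$1+g\le\delta\mu^{1/2},\qquad\rho\le\delta\mu^{1/4},\qquad h\le\delta\mu^{-1/2}.\tag{H}$$
Here $\delta\in(0,1]$ is a small constant that depends only on $L,\kappa,c_1,c_2,c_3$. It is fixed by three smallness requirements in the proof. The constants $C$ do not depend on it.

**Theorem 1 (determining map).** *Assume (H). For each $v\in B_X(0,\rho)$, the system (2.5)–(2.6) has exactly one bounded solution $\widetilde W(v)=(w,\eta)$ with $\sup_t\|w\|\le6\rho$. In the stress-free case it has no other bounded solution of any size. The velocity $W(v)=w$ belongs to $E$, and*
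$$W(0)=0,\qquad\|W(v)-W(\bar v)\|_E\le6\|v-\bar v\|_X.$$

Let $(u^*,\theta^*)\in\mathscr A$ be a steady state of (2.2), for example $(0,0)$. The *determining form* is
$$\frac{dv}{ds}=F(v):=-\|v-IW(v)\|_X^2\,(v-Iu^*).\tag{2.7}$$

**Theorem 2 (the theorem of Cao, Jolly and Titi).** *Assume (H) with $\rho=4R$.*

1. *The map $F:B_X(0,\rho)\to X$ is Lipschitz, with constant at most $C\rho^2$. Hence (2.7) has a unique local solution for each initial value in $B_X(0,\rho)$.*
2. *The ball $B_X(Iu^*,3R)\subset B_X(0,\rho)$ is forward invariant. Solutions that start in it exist for all $s\ge0$.*
3. *Each such solution converges in $X$ to a steady state of (2.7) as $s\to\infty$.*
4. *Each steady state $v\in B_X(0,\rho)$ equals $Iu$ for exactly one bounded solution $(u,\theta)$ of (2.2), namely $\widetilde W(v)$. This is a trajectory on the global attractor (on $\mathscr A_a$ with $a=\int_\Omega u_1$ in the stress-free case). Conversely, every trajectory $(u,\theta)$ on $\mathscr A$ gives a steady state $Iu\in B_X(0,\rho)$.*

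From now on we assume (H). In particular $\mu\ge1$ and $h\le\mu^{-1/2}$. For $\phi\in D(A)$, (2.3) and (F2) therefore give
$$|\phi-I\phi|\le Ch\|\phi\|_\mu,\qquad\|\phi-I\phi\|\le C\|\phi\|_\mu,\tag{2.8}$$
$$\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^4}\le C\mu^{1/4}\|\phi\|_\mu.\tag{2.9}$$

## 3. Two linear lemmas

### The damped Stokes equation

**Lemma 3.** *For a vector field $f\in C_b(\mathbb R;H^1)$, put*
$$Gf(t)=\int_0^\infty e^{-\mu\tau}e^{-\tau A}Pf(t-\tau)\,d\tau.$$
*Then $y=Gf$ belongs to $E\cap C^1(\mathbb R;H)$ and solves $y'+(A+\mu)y=Pf$. Moreover,*
$$\|Gf\|_E\le C\mu^{-3/4}\sup_t[f(t)],\qquad\|\mu Gv\|_E\le3\|v\|_X\quad(v\in X).\tag{3.1}$$

No boundary condition is imposed on $f$. This is what allows one argument to cover both cases.

*Proof.* We first show that, for $f\in H\cap H^1$,
$$|Ae^{-\tau A}f|\le C\tau^{-3/4}[f].\tag{3.2}$$
Let $\xi\in H$ with $|\xi|=1$, and put $\phi=e^{-\tau A}\xi$. By (F1), $\|\phi\|\le\tau^{-1/2}$ and $|A\phi|\le\tau^{-1}$, so $[\nabla\phi]\le C\tau^{-3/4}$. Green's formula and the trace inequality give
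$$
\begin{aligned}
(Ae^{-\tau A}f,\xi)=(f,A\phi)&=(\nabla f,\nabla\phi)+\sigma(f,\phi)-\int_\Gamma f\cdot\partial_n\phi\\
&\le C\tau^{-1/2}\|f\|_{H^1}+C\tau^{-3/4}[f].
\end{aligned}
$$
The left side is also at most $\tau^{-1}|f|$. Since $\min(x,y+z)\le\sqrt{xy}+z$ for $x,y,z\ge0$, (3.2) follows.

Next, $e^{-\tau A}f=\int_\tau^\infty Ae^{-pA}f\,dp$. So (F1) and (3.2) give
$$\|e^{-\tau A}f\|\le\int_\tau^\infty(p/2)^{-1/2}|Ae^{-pA/2}f|\,dp\le C\tau^{-1/4}[f].$$
Since $[Pf]\le C[f]$, for every $f\in H^1$ we obtain
$$\|e^{-\tau A}Pf\|_\mu\le C(\tau^{-1/4}+\mu^{-1/2}\tau^{-3/4})[f].$$
For $v\in V$, (F1) gives directly
$$\|e^{-\tau A}v\|_\mu\le(1+(\mu\tau)^{-1/2})\|v\|.$$
Integrating the last two bounds against $e^{-\mu\tau}$ proves (3.1), because $1+\sqrt\pi<3$. Dominated convergence shows that $Gf$ is continuous into $D(A)$.

The differential equation holds for each coefficient of $y$ in an eigenbasis of $A$. Since $Pf-(A+\mu)y$ is continuous into $H$, it holds in $H$ and $y\in C^1(\mathbb R;H)$. ∎

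### The temperature as a function of the velocity

Let $\mathcal B=\{w\in E:\|w\|_E\le6\rho\}$. By (2.9) and (H), each $w\in\mathcal B$ satisfies $\|w(t)\|_{L^\infty}\le C\delta\mu^{1/2}$. We take $\delta$ small enough that
$$\|w(t)\|_{L^\infty}\le\tfrac12\kappa\mu^{1/2}\qquad(w\in\mathcal B,\ t\in\mathbb R).\tag{3.3}$$

**Lemma 4.** *For each $w\in\mathcal B$, equation (2.6) has a unique bounded solution $\Theta(w)$. Moreover, let $\bar w\in\mathcal B$.*

*(a) If $\eta$ is a bounded solution of (2.6) for an arbitrary $w\in C_b(\mathbb R;V)$, then*
$$\sup_t|\eta-\Theta(\bar w)|\le\kappa^{-1}\sup_t|w-\bar w|.$$

*(b) If $w\in\mathcal B$, then*
$$\sup_t\|\Theta(w)-\Theta(\bar w)\|_{H^1}\le C\mu^{1/2}\|w-\bar w\|_E.$$

*Proof.* In terms of the total temperature $T=\eta+1-x_2/l$, equation (2.6) reads
$$T'-\kappa\Delta T+w\cdot\nabla T=0,$$
with boundary values $1$ and $0$.

*Two inequalities.* Suppose that $\eta,\bar\eta$ solve (2.6) on some time interval, with velocities $w,\bar w$, and that $0\le\bar T\le1$. The differences $\psi=\eta-\bar\eta$ and $\varphi=w-\bar w$ satisfy
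$$\psi'-\kappa\Delta\psi+w\cdot\nabla\psi+\varphi\cdot\nabla\bar T=0.$$
Test with $\psi$. By (F3), the third term vanishes, and the fourth is at most $|\varphi||\nabla\psi|$ in absolute value. Young's inequality and $|\psi|\le|\nabla\psi|$ give
$$\frac d{dt}|\psi|^2+\kappa|\psi|^2\le\kappa^{-1}|\varphi|^2.\tag{3.4}$$
If $w\in\mathcal B$, testing with $-\Delta\psi$ and using (3.3) gives
$$\frac d{dt}|\nabla\psi|^2+\kappa|\Delta\psi|^2\le\kappa\mu|\nabla\psi|^2+2\kappa^{-1}\|\varphi\|_{L^\infty}^2|\nabla\bar T|^2.\tag{3.5}$$
Expanding $|\Delta\psi+\mu\psi|^2\ge0$ shows that $|\Delta\psi|^2\ge2\mu|\nabla\psi|^2-\mu^2|\psi|^2$. Hence
$$\frac d{dt}|\nabla\psi|^2+\kappa\mu|\nabla\psi|^2\le\kappa\mu^2|\psi|^2+2\kappa^{-1}\|\varphi\|_{L^\infty}^2|\nabla\bar T|^2.\tag{3.6}$$

*Existence.* Let $w\in\mathcal B$. By (F4), equation (2.6) has a solution $\eta_n$ on $[-n,\infty)$ with $\eta_n(-n)=0$. The functions $(T_n-1)_+$ and $(-T_n)_+$ vanish on $\Gamma$ and at $t=-n$. Testing the equation for $T_n$ with them shows that their $L^2$ norms do not increase. So $0\le T_n\le1$, and in particular $|\eta_n|\le C$.

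Apply (3.6) with $\eta=\eta_n$ and $(\bar w,\bar\eta)=(0,0)$. Its right side is at most $C\mu^2$, so $|\nabla\eta_n|^2\le C\mu$ by (2.1). By (3.5) and the equation, on each compact time interval the sequence $\eta_n$ is bounded in $L^2(H^2)\cap H^1(L^2)$. A subsequence converges weakly on all such intervals.

The equation is linear, and the bounds define closed convex sets. So the limit $\Theta(w)$ is a bounded solution, and its total temperature satisfies
$$0\le T\le1,\qquad|\nabla T|^2\le C\mu.\tag{3.7}$$

*Estimates.* We may now take $\bar\eta=\Theta(\bar w)$. Then (3.4) and (2.1) give (a). Taking $w=\bar w$ in (a) gives uniqueness.

For (b), use (a), (2.9) and (3.7) to bound the right side of (3.6) by $C(\mu^2+\mu^{3/2})\|\varphi\|_E^2$. Then apply (2.1). ∎

## 4. Proof of Theorem 1

For $w\in\mathcal B$, put
$$\mathcal N(w)=\mu(w-Iw)+\sigma w-w\cdot\nabla w+g\Theta(w)e_2.$$
With $\eta=\Theta(w)$, equation (2.5) becomes $w'+(A+\mu)w=\mu v+P\mathcal N(w)$.

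By Hölder's inequality and (2.9), for $\phi,\chi\in D(A)$,
$$|\phi\cdot\nabla\chi|\le C\mu^{1/4}\|\phi\|_\mu\|\chi\|,\tag{4.1}$$
$$\|\phi\cdot\nabla\chi\|_{H^1}\le C\big(\|\phi\|_{L^\infty}\|\chi\|_{H^2}+\|\nabla\phi\|_{L^4}\|\nabla\chi\|_{L^4}\big)\le C\mu^{3/4}\|\phi\|_\mu\|\chi\|_\mu.\tag{4.2}$$
In particular $\mathcal N(w)\in C_b(\mathbb R;H^1)$. By Lemma 3, any fixed point $w\in\mathcal B$ of
$$\Phi_v(w)=\mu Gv+G\mathcal N(w)$$
gives a bounded solution $(w,\Theta(w))$ of (2.5)–(2.6).

### The contraction

Let $w,\bar w\in\mathcal B$. Put $\varphi=w-\bar w$, $\psi=\Theta(w)-\Theta(\bar w)$ and $d=\|\varphi\|_E$. Then $\mathcal N(w)-\mathcal N(\bar w)$ equals
$$f=\big(\mu(\varphi-I\varphi)+\sigma\varphi\big)-\big(\bar w\cdot\nabla\varphi+\varphi\cdot\nabla w\big)+g\psi e_2.\tag{4.3}$$
The three terms satisfy the following bounds at every time.

| Term | $L^2$ bound | $H^1$ bound | Reason |
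|---|---|---|---|
| $\mu(\varphi-I\varphi)+\sigma\varphi$ | $C(\mu h+1)\,d$ | $C\mu\, d$ | (2.8) |
| $\bar w\cdot\nabla\varphi+\varphi\cdot\nabla w$ | $C\mu^{1/4}\rho\, d$ | $C\mu^{3/4}\rho\, d$ | (4.1), (4.2) |
| $g\psi e_2$ | $Cg\,d$ | $Cg\mu^{1/2}d$ | Lemma 4 |

By (H), each $L^2$ bound is at most $C\delta\mu^{1/2}d$, and each $H^1$ bound is at most $C\mu d$. Thus $[f]\le C\delta^{1/2}\mu^{3/4}d$. For small $\delta$, Lemma 3 gives
$$\|\Phi_v(w)-\Phi_v(\bar w)\|_E=\|Gf\|_E\le C\delta^{1/2}d\le\tfrac12\|w-\bar w\|_E.$$

Since $\mathcal N(0)=0$, we have $\|\Phi_v(0)\|_E\le3\rho$ by (3.1). Therefore $\|\Phi_v(w)\|_E\le3\rho+3\rho$ for $w\in\mathcal B$. So $\Phi_v$ is a contraction of $\mathcal B$ into itself. Let $W(v)$ be its fixed point. Then $W(0)=0$, and
$$\|W(v)-W(\bar v)\|_E\le3\|v-\bar v\|_X+\tfrac12\|W(v)-W(\bar v)\|_E.$$
This proves existence and the Lipschitz bound.

### Uniqueness

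Let $\bar w=W(v)$. Let $(w,\eta)$ be any bounded solution for the same $v$ with $\sup_t\|w\|\le6\rho$. We do not assume that $w\in E$. Put
$$\varphi=w-\bar w,\qquad\psi=\eta-\Theta(\bar w),\qquad D=\sup_t\|\varphi\|<\infty.$$
Then $\varphi'+(A+\mu)\varphi=Pf$, with $f$ given by (4.3).

The $L^2$ column of the table uses only the $V$ norm of $w$. Precisely, (2.8), (4.1) and Lemma 4(a) give, for almost every $t$,
$$|f|\le C(\mu h+1+\mu^{1/4}\rho)\|\varphi\|_\mu+CgD\le C\delta\big(|A\varphi|+\mu^{1/2}D\big).$$
For small $\delta$ this implies $|f|^2\le|A\varphi|^2+\mu D^2$. Testing with $A\varphi$, we get
$$\frac d{dt}\|\varphi\|^2+2|A\varphi|^2+2\mu\|\varphi\|^2=2(f,A\varphi)\le2|A\varphi|^2+\mu D^2.$$
By (2.1), $D^2\le D^2/2$. So $w=\bar w$, and then $\eta=\Theta(\bar w)$ by Lemma 4.

In the stress-free case, (F3) gives $(\varphi\cdot\nabla w,A\varphi)=(\varphi\cdot\nabla\bar w,A\varphi)$. We may therefore replace $\varphi\cdot\nabla w$ by $\varphi\cdot\nabla\bar w$ in $f$ without changing $(f,A\varphi)$. The argument then needs no restriction on the size of $w$. ∎

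## 5. Proof of Theorem 2

**Part 1.** By (2.8), $I$ maps $E$ into $X$ with norm at most $C$. By Theorem 1, the function
$$q(v)=\|v-IW(v)\|_X$$
is therefore Lipschitz on $B_X(0,\rho)$ with constant $C$. Since $q(0)=0$, we have $q\le C\rho$ on this ball. Also $\|v-Iu^*\|_X\le2\rho$ there. Hence $F(v)=-q(v)^2(v-Iu^*)$ is Lipschitz with constant $C\rho^2$. The Picard–Lindelöf theorem gives local existence and uniqueness.

**Part 2.** The inclusion of balls follows from $\|Iu^*\|_X\le R$. Let $v_0\in B_X(Iu^*,3R)$. The segment
$$z(\beta)=Iu^*+\beta(v_0-Iu^*),\qquad0\le\beta\le1,$$
lies in this ball. Consider the scalar problem
$$\beta'=-q(z(\beta))^2\beta,\qquad\beta(0)=1.$$
Its right side is Lipschitz and nonpositive on $[0,1]$, and it vanishes at $0$. So the problem has a nonincreasing solution $\beta:[0,\infty)\to[0,1]$. Then $v(s)=z(\beta(s))$ solves (2.7) for all $s\ge0$ and stays in the ball. By Part 1, it is the only solution with $v(0)=v_0$.

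**Part 3.** The monotone function $\beta$ has a limit $\beta_\infty\in[0,1]$. Hence $v(s)\to v_\infty=z(\beta_\infty)$ in $X$. By continuity of $F$,
$$F(v_\infty)=\lim_{s\to\infty}\int_s^{s+1}F(v(p))\,dp=\lim_{s\to\infty}\big(v(s+1)-v(s)\big)=0.$$

**Part 4.** Let $(u,\theta)$ be a bounded solution of (2.2) with $Iu\in B_X(0,\rho)$. It solves (2.5)–(2.6) with $v=Iu$, because the nudging term vanishes. In the no-slip case it lies on $\mathscr A$, so $\sup_t\|u\|\le R\le6\rho$. In either case, the uniqueness in Theorem 1 gives
$$(u,\theta)=\widetilde W(Iu).\tag{5.1}$$
Thus $Iu$ determines both $u$ and $\theta$. Also $q(Iu)=0$, so $Iu$ is a steady state of (2.7).

This applies to every trajectory on $\mathscr A$. Indeed, its velocity is continuous in $V$ and bounded in $H^2$, hence weakly continuous in $H^2$. Since $I$ has finite rank, $Iu\in X$, and $\|Iu\|_X\le R<\rho$ by (2.4).

Finally, let $v\in B_X(0,\rho)$ satisfy $F(v)=0$. Then $v=Iu^*$ or $q(v)=0$. We have just shown that $q(Iu^*)=0$, so in both cases $v=IW(v)$. The nudging term in (2.5) therefore vanishes. Hence $(u,\theta)=\widetilde W(v)$ is a bounded solution of (2.2) with $Iu=v$. By (5.1), it is the only one. ∎

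## 6. Comparison with the statements in [CJT]

Nothing in this section is needed for the proofs above.

**The parameters.** Hypothesis (H) has the form $\mu\gtrsim1+\rho^4+g^2$ and $\mu h^2\lesssim1$. For each boundary condition, the assumptions in [CJT, (4.1)–(4.9)] force inequalities of this form. They also require $\mu h\lesssim1$ in the no-slip case. In the stress-free case they require $\mu$ to be exponentially large in $\rho^4$, through the constant $K_{16}$. Neither extra requirement is needed here. This comparison is up to constants that depend on the aspect ratio, the Prandtl number and the interpolation constants. We have not computed $\delta$ numerically.

**The map $W$ is the same.** In the stress-free case, this follows from the unrestricted uniqueness in Theorem 1. In the no-slip case, the solution constructed in [CJT, §4.1] satisfies $\|w\|\le4\rho$, so it equals ours. Hence (2.7) is exactly their determining form.

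Proposition 3.1 of [CJT] states uniqueness without a size restriction. Its no-slip proof in [CJT, §5.1], however, uses the a priori bounds for both solutions being compared. It therefore gives uniqueness in a class contained in ours. We do not claim uniqueness among arbitrarily large no-slip solutions, and Theorem 2 does not depend on it.

**The Lipschitz estimate.** Proposition 3.2 of [CJT] measures differences of solutions in the norm
$$\sup_t\|\cdot\|_{H^1}+\sup_t\|\cdot\|_{L^2(t,t+1;H^2)}.$$
That proposition follows from Theorem 1, Lemma 4(b), and (3.5) integrated over $[t,t+1]$.

The proof of part (i) of the main theorem in [CJT] then takes $I$ to be bounded from this norm into $X$. Testing on $\chi(t/\varepsilon)\phi(x)$, with $\chi$ a bump function and $\varepsilon\to0$, shows that this would make $I$ bounded for the $H^1$ norm. The Type II hypotheses do not provide that. Our estimate in $C_b(\mathbb R;D(A))$ supplies the step for all Type II interpolants.

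**The mean flow in the stress-free case.** In part 4, the attractor must be the one with the same mean flow as the trajectory. Indeed, for small $c\ne0$, the solution $(ce_1,0)$ of (2.2) gives a steady state $I(ce_1)\in B_X(0,\rho)$. By (5.1), this steady state does not come from $\mathscr A_0$.

To obtain $\mathscr A_0$ alone, impose the normalization $a=0$ of [CJT] on the spaces. That is, replace $H$ by $\{u\in H:\int_\Omega u_1=0\}$ throughout, so that $P$ and $P_r$ omit the constant mode. Facts (F1)–(F4) and (2.3) remain true. Equation (2.2) is unchanged, because $u\cdot\nabla u$ and $\theta e_2$ are orthogonal to $e_1$. The proofs then apply word for word, and the steady states in $B_X(0,\rho)$ correspond bijectively to the trajectories on $\mathscr A_0$.
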